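\documentclass[a4paper,10pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Div}{\mathrm{Div}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\ab}{\mathrm{ab}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{A principal ideal theorem for real radicals\\ of rational numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

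\begin{abstract}
Gras and Kurihara proved that every ideal of a totally real number field
becomes principal in a cyclotomic extension. This fails for general number
fields. We show that every ideal of every number field becomes principal after
adjoining three real radicals of positive integers. Consequently, the ring of
integers of any algebraic field containing all such radicals is a B\'ezout
domain. The proof compares the weights of an Iwasawa module over a Kummer tower
with a finiteness theorem of Soul\'e.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $F$ be a number field. An ideal $\fa$ of $F$ is said to {\it capitulate}
in an extension of $F$ if it becomes principal there. There are two classical
ways to achieve this. If $\fa^h=(\alpha)$, then $\fa$ capitulates in
$F(\alpha^{1/h})$; and, by the principal ideal theorem, it capitulates in the
Hilbert class field of $F$. Both extensions are built from the arithmetic of
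$F$. We consider the problem of obtaining capitulation in $F\Omega$, where
$\Omega$ is an explicit extension of $\Q$ {\it which does not depend on $F$}.

The first candidate is $\Omega=\Q^{\ab}$. Gras \cite{Gra} and Kurihara
\cite{Ku} proved that it works if $F$ is totally real. It does not work in
general: Brumer \cite{Br} showed that the class group of $\Q^{\ab}$ is
infinite, and ideals of imaginary quadratic fields already give counterexamples
(see Remark \ref{rem:cyc}). Bosca \cite{Bo} extended the positive result by
showing that the ideals of $F$ capitulate in $Fk^{\ab}$ if some infinite place
of the subfield $k$ splits completely in $F$. Thus one may take for $\Omega$
the maximal abelian extension of an imaginary quadratic field. In another
direction, Greenberg's conjecture \cite{Gre} predicts that the $p$-class group
of a totally real field capitulates in its cyclotomic $\Z_p$-extension.
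All these statements concern abelian extensions.

The other elementary candidate for $\Omega$ is the field generated by the
radicals of rational numbers. We settle this case for all number fields.
Throughout the paper, $a^{1/n}$ denotes the {\it positive real} $n$-th root of
a positive integer $a$.

\begin{theorem}\label{MT}
Let $F$ be a number field and $\fa$ an ideal of $F$ whose class has order $h$.
Then there exist positive integers $a_1,a_2,a_3$ and a power $n$ of $h$ such
that $\fa$ becomes principal in
$$
F(a_1^{1/n},\,a_2^{1/n},\,a_3^{1/n}).
$$
\end{theorem}

There is no hypothesis on the infinite places of $F$, and we do not adjoin
roots of unity. If $h$ is odd, the field $\Q(a_1^{1/n},a_2^{1/n},a_3^{1/n})$ has
odd degree and a single real place, so it contains no Galois extension of $\Q$
other than $\Q$. The theorem follows from a more precise result for one prime,
in which only the last radicand depends on the ideal.

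\begin{theorem}\label{MT:p}
Let $F$ be a number field, $p$ a prime, and $q\neq p$ a prime unramified in
$F$. Let $\fa$ be an ideal of $F$ whose class has $p$-power order. Then there
is a set of primes $\ell$ of positive density such that, for each of them,
$\fa$ becomes principal in
$$
F(p^{1/p^k},\,q^{1/p^k},\,\ell^{1/p^k})
$$
for all sufficiently large $k$.
\end{theorem}

The case $p=2$ is included. Since $F$ is arbitrary, the result also applies to
the new ideal classes which appear after radicals are adjoined. This gives the
following. Recall that a {\it B\'ezout domain} is a domain in which every
finitely generated ideal is principal.

\begin{corollary}\label{Bezout}
Let $L$ be a subfield of $\overline{\Q}$ containing $a^{1/n}$ for all positive
integers $a$ and $n$, and let $\cO_L$ be its ring of integers.

\noindent
{\rm (1)} $\cO_L$ is a B\'ezout domain.

\noindent
{\rm (2)} We have $L^{\times}=\cO_L^{\times}\cdot(L^{\times})^n$ for every $n\ge 1$.

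\noindent
{\rm (3)} If $L$ contains all roots of unity, then $L^{\ab}$ is generated over
$L$ by the roots of the units of $L$.
\end{corollary}

For example, all three assertions hold for the field obtained from a number
field $K$ by adjoining all roots of all elements of $K$.

We have not found the radical case of the problem treated, or stated as a
conjecture, in the literature. Our proof gives no bound for $n$, and it does
not decide whether a single radical suffices.

As in \cite{Gra} and \cite{Ku}, we represent an ideal class by primes which are
totally ramified in a tower, and we bound the order of the corresponding class
along the tower. Those papers use the cohomology of units in cyclic extensions,
which is not available in our non-normal towers. We work instead over the
Galois closure of the tower. There, the action of the cyclotomic Galois group
on the Kummer Galois group shifts the weights of an Iwasawa module in only one
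direction, and Soul\'e's theorem \cite{So} excludes the weights which could
produce an unbounded class. The filtration used here has been studied, for
other purposes, by Sharifi \cite{Sh}. This leads to a capitulation criterion in
Section 2. In Section 3 we show that every ideal class satisfies the criterion
after two auxiliary radicals are adjoined.

\vspace{5mm}
\noindent
{\bf Notation:}
Number fields are subfields of $\overline{\Q}\subset\mathbb{C}$, and ideals are
non-zero fractional ideals. We fix a prime $p$. For a number field $K$, we
write $G_K$ for its absolute Galois group and put
$A(K):=\Cl(K)\otimes\Z_p$. We regard $A(K)$ as a quotient of $G_K$ by class
field theory. We denote by $\kappa$ the $p$-adic cyclotomic character and by
$\log$ the $p$-adic logarithm. For a $\Z_p$-module $X$, we put
$X_{\Q}:=X\otimes_{\Z_p}\Q_p$. Cohomology and homomorphisms of topological
groups are continuous. We use Tate's Euler characteristic formula, Poitou--Tate
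duality and the reciprocity law for Brauer groups as in
\cite[Chapter VIII]{NSW}, extended to $\Q_p$-coefficients by passage to the limit.

\section{Ramified primes in Kummer towers}

The aim of this section is Proposition \ref{criterion}. It says that certain
ideals supported above a prime $\ell$ capitulate when we adjoin a $p$-power
root of $\ell$. These ideals are constructed from $\Q_p$-valued characters.

\subsection{Some facts on Galois cohomology}

\begin{lemma}\label{local}
Let $K$ be a non-archimedean local field of characteristic $0$, and let $J$ be
the absolute Galois group of $K^{\mathrm{ur}}(\mu_{p^\infty})$. Let $W$ be a
finite dimensional $\Q_p$-representation of $\Gal(K(\mu_{p^\infty})/K)$ such
that $W(-j)$ is unipotent for some integer $j\neq 0$. Then the restriction map
$H^1(K,W)\to\Hom(J,W)$ is injective.
\end{lemma}

\begin{proof}
The kernel is $H^1(G_K/J,W)$, and $G_K/J$ is abelian. Choose $g\in G_K/J$ with
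$\kappa(g)$ of infinite order. Then $g-1$ is an automorphism of the module $W$,
while it induces zero on cohomology.
\end{proof}

For a totally imaginary number field $M$, let $G_{M,p}$ be the Galois group of
the maximal extension of $M$ unramified outside $p$.

\begin{theorem}[{Soul\'e \cite{So}; see \cite[Theorem VI.8.2]{We} for a version including $p=2$}]\label{Soule}
If $M$ is a totally imaginary number field, then $H^2(G_{M,p},\Q_p(i))=0$ for
every $i\ge 2$.
\end{theorem}

\begin{corollary}\label{weights}
Let $M$ be a number field containing $\mu_{2p}$. Put
$M_\infty:=M(\mu_{p^\infty})$ and $\Gamma:=\Gal(M_\infty/M)\simeq\Z_p$. Let
$X_0$ be the Galois group of the maximal unramified abelian pro-$p$ extension
of $M_\infty$. Then $\Hom_\Gamma(X_0,\Q_p(-j))=0$ for every $j\ge1$.
\end{corollary}

\begin{proof}
The Galois group of this extension over $M$ is $X_0\rtimes\Gamma$. Hence an
equivariant homomorphism extends to a class in $H^1(G_{M,p},\Q_p(-j))$. By
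Lemma \ref{local}, this class is trivial at every place above $p$. The space of
such classes is Poitou--Tate dual to a subspace of $H^2(G_{M,p},\Q_p(j+1))$,
which is zero.
\end{proof}

For $m\ge1$, put $R_m:=\Q_p[y]/(y^m)$, and let $g\in G_{\Q}$ act on $R_m$ as
multiplication by $\exp(y\log\kappa(g))$. Thus $R_1$ is the trivial module $\Q_p$.

\begin{definition}
For a number field $M$, let $\Psi_m(M)$ be the image of
$$
H^1(M,R_m)\longrightarrow H^1(M,R_1)=\Hom(G_M,\Q_p),
$$
and put $\Psi(M):=\bigcap_{m\ge1}\Psi_m(M)$.
\end{definition}

Working with $\Psi(M)$ in place of $\Hom(G_M,\Q_p)$ allows us to avoid
Leopoldt's conjecture.

\begin{proposition}\label{Psi}
{\rm (1)} Every class in $H^1(M,R_m)$ is unramified outside $p$. In particular,
$H^1(M,R_m)$ is finite dimensional.

\noindent
{\rm (2)} Assume that $M/\Q$ is Galois with group $\Delta$. Let $\rho$ be a
representation of $\Delta$ over $\overline{\Q}_p$, and let $\rho^-$ be the
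$(-1)$-eigenspace of complex conjugation. Then
$$
\dim\,(\Psi(M)\otimes\rho)^{\Delta}\ge\dim\rho^-.
$$
\end{proposition}

\begin{proof}
(1) Let $v\nmid p$ be a finite place. The restriction of a class to the inertia
group at $v$ is a Frobenius-equivariant homomorphism $\Z_p(1)\to R_m$.
Frobenius acts by $\Nm v\neq1$ on the source and unipotently on the target, so
this homomorphism is zero.

(2) Let $S$ consist of $p$, $\infty$ and the primes ramified in $M$. By (1),
$$
h_m:=\dim\,(H^1(M,R_m)\otimes\rho)^\Delta=\dim H^1(G_{\Q,S},R_m\otimes\rho).
$$
Complex conjugation acts trivially on $R_m$, so the Euler characteristic
formula gives $h_m\ge m\dim\rho^-$. On the other hand, the exact sequence
$0\to R_{m-1}\to R_m\to R_1\to0$ gives
$h_m\le h_{m-1}+\dim\,(\Psi_m(M)\otimes\rho)^\Delta$. The spaces $\Psi_m(M)$
decrease, and hence are equal to $\Psi(M)$ for large $m$. We conclude by
letting $m\to\infty$.
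\end{proof}

Let $\ell\neq p$ be a prime unramified in $M$. We denote by $\Div_\ell(M)$ the
$\Q_p$-vector space with basis the primes $\fP$ of $M$ above $\ell$, and we
regard ideals supported above $\ell$ as elements of it. For $\psi\in\Psi(M)$,
let $\psi(\fP)$ be the value of $\psi$ on a Frobenius element at $\fP$, and put
$$
D_\ell(\psi):=\sum_{\fP\mid\ell}\frac{\psi(\fP)}{f_\fP}\,\fP\ \in\Div_\ell(M),
$$
where $f_\fP$ is the residue degree of $\fP$ over $\ell$. The map $D_\ell$
commutes with the automorphisms of $M$. If $M'/M$ is finite and unramified
above $\ell$, then $\psi|_{G_{M'}}\in\Psi(M')$, and $D_\ell(\psi|_{G_{M'}})$ is
the pull-back of $D_\ell(\psi)$.

\subsection{A criterion for capitulation}

Let $M/M_0$ be a Galois extension of number fields with group $\Theta$. We put
$$
e:=1-\frac{1}{|\Theta|}\sum_{\nu\in\Theta}\nu\ \in\Q_p[\Theta],
$$
and consider the following condition:
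\begin{itemize}
\item[({\bf H})] The group $\Gal(M(\mu_{p^\infty})/M_0(\mu_{p^\infty}))$ maps
onto $\Theta$, and it fixes every prime of $M(\mu_{p^\infty})$ above $p$.
\end{itemize}

\begin{proposition}\label{criterion}
Assume {\rm ({\bf H})}. Let $\ell\neq p$ be a prime unramified in $M$. Let $E$
be a subfield of $M$ and $\fa$ an ideal of $E$ supported above $\ell$. Suppose
that $\fa\cO_M=D_\ell(\psi)$ for some $\psi\in e\Psi(M)$. Then the class of
$\fa$ vanishes in $A(E(\ell^{1/p^k}))$ for all sufficiently large $k$.
\end{proposition}

\begin{proof}
The hypotheses are preserved if we adjoin $\mu_{p^m}$ to both $M$ and $M_0$. So
we may assume that $\mu_{2p}\subset M_0$, and that each prime of $M$ above
$\ell$ or $p$ has a unique extension to $M_\infty:=M(\mu_{p^\infty})$. Put
$$
L_k:=M(\ell^{1/p^k}),\qquad L:=\bigcup_kL_k,\qquad
\mathcal{L}:=L(\mu_{p^\infty}).
$$
Each $\fP\mid\ell$ is inert in $M_\infty$ and totally ramified in $L$. Hence
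$\mathcal{G}:=\Gal(\mathcal{L}/M)$ is the decomposition group of $\fP$, and
$\mathcal{G}=T\rtimes\Gamma$, where
$$
T:=\Gal(\mathcal{L}/M_\infty)\simeq\Z_p(1),\qquad
\Gamma:=\Gal(\mathcal{L}/L)\simeq\Gal(M_\infty/M)\simeq\Z_p.
$$
Fix topological generators $\tau$ of $T$ and $\gamma$ of $\Gamma$, and put
$c:=\kappa(\gamma)$. Kummer theory gives
\begin{equation}\label{conj}
\gamma\tau\gamma^{-1}=\tau^c
\end{equation}
(see, e.g., \cite[Proposition 2.1 (3)]{MO}). By ({\bf H}) and the total
ramification at $\ell$, we have $\Gal(\mathcal{L}/M_0)=\Theta\times\mathcal{G}$,
where $\Theta$ fixes $\mu_{p^\infty}$ and all $\ell^{1/p^k}$.

Let $\mathcal{H}$ be the maximal unramified abelian pro-$p$ extension of
$\mathcal{L}$. Put $X:=\Gal(\mathcal{H}/\mathcal{L})$ and
$Y:=\Gal(\mathcal{H}/M_\infty)^{\ab}$. There is an exact sequence of
$\Theta\times\Gamma$-modules
$$
0\longrightarrow X/(\tau-1)X\longrightarrow Y\longrightarrow T\longrightarrow0.
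$$
The residue field of $\mathcal{L}$ at the prime above $\fP$ has no non-trivial
$p$-extension. Thus a decomposition group of $\fP$ in $\Gal(\mathcal{H}/M)$
maps isomorphically onto $\mathcal{G}$. We choose one, and obtain a section
$$
s_\fP\colon\mathcal{G}\longrightarrow\Gal(\mathcal{H}/M).
$$
Let $t_\fP\in Y$ be the image of $s_\fP(\tau)$. It is the unique element of the
inertia subgroup of $Y$ at $\fP$ which maps to $\tau$. Therefore
$\gamma t_\fP=c\,t_\fP$, and $\nu t_\fP=t_{\nu\fP}$ for $\nu\in\Theta$.

\vspace{2mm}

{\bf STEP 1.} We show that $Y$ is a finitely generated torsion
$\Z_p[[\Gamma]]$-module, and that $c^{-j}$ is not an eigenvalue of $\gamma$ on
$eY_\Q$ for any $j\ge0$.

The non-trivial inertia subgroups of $Y$ belong to the finitely many primes
above $\ell$ and $p$. Each of them is $\Gamma$-stable and injects into $T$, so
$\gamma$ acts on it by $c$. The quotient of $Y$ by these subgroups is the
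module $X_0$ of Corollary \ref{weights}. By Iwasawa's theorem
\cite[\S13.3]{Wa}, it is finitely generated and torsion. This proves the first
assertion, and Corollary \ref{weights} proves the second for $j\ge1$.

Suppose that $1$ is an eigenvalue on $eY_\Q$. Then there is a non-zero
$\Gamma$-invariant homomorphism $\varphi\colon X_0\to\Q_p$ with
$e\varphi=\varphi$. Extending it to $X_0\rtimes\Gamma$ and applying $e$, we
obtain a non-zero $\varphi\in\Hom(G_M,\Q_p)$ with
$\sum_\nu\nu\varphi=0$ which is unramified over $M_\infty$. On the inertia
group at $v\mid p$ we have $\varphi=c_v\log\kappa$ for some $c_v\in\Q_p$. Since
$\Theta$ fixes $v$, each $\nu\varphi$ has the same restriction, and so $c_v=0$.
Thus $\varphi$ is unramified everywhere. This contradicts the finiteness of the
class number of $M$.

\vspace{2mm}

{\bf STEP 2.} We show that $\gamma-1$ is bijective on $e(X^T)_\Q$.

By STEP 1 and Nakayama's lemma, $X$ is finitely generated over
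$\Z_p[[\mathcal{G}]]$, and this ring is Noetherian \cite[V.2.2.4]{La}. Put
$x:=\tau-1$. By \eqref{conj}, $\gamma x\gamma^{-1}$ is the product of $x$ and a
unit of $\Z_p[[T]]$ which is congruent to $c$ modulo $x$. Hence the kernels and
the images of the powers of $x$ on $X$ are submodules. Choose $r$ such that
$x^r$ and $x^{r+1}$ have the same kernel. Then $X^T\cap x^rX=0$, so $X^T$
embeds into $X/x^rX$.

For $j\ge0$, multiplication by $x^j$ is a $\Theta\times\Gamma$-equivariant
surjection
$$
(X/xX)(j)\longrightarrow x^jX/x^{j+1}X.
$$
It follows that $e(X^T)_\Q$ is finite dimensional, and that each eigenvalue of
$\gamma$ on it has the form $c^j\alpha$, where $j\ge0$ and $\alpha$ is an
eigenvalue on $eY_\Q$. By STEP 1, none of these numbers is $1$.

\vspace{2mm}

{\bf STEP 3.} We show that $t:=\sum_{\fP\mid\ell}\psi(\fP)\,t_\fP$ is zero in $Y_\Q$.

Let $W$ be the generalized $c$-eigenspace of $\gamma$ on $eY_\Q$, and let
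$\pi\colon Y\to W$ be the equivariant projection. We have $t\in W$, because
$e\psi=\psi$. So it is enough to show that $\sum_\fP\psi(\fP)\pi(t_\fP)=0$.

The extension of $M_\infty$ with group $Y$ has group $Y\rtimes\Gamma$ over $M$.
Hence $\pi$ extends to a class $\omega\in H^1(M,W)$ which is unramified outside
$\ell p$. Let $v\mid p$. By ({\bf H}), the inertia subgroup of $Y$ at $v$ is
$\Theta$-stable. It injects into $T$, so $\Theta$ acts trivially on it, and it
is killed by $\pi$. Lemma \ref{local} now gives $\omega_v=0$.

Let $(\ell)\in H^1(M,\Z_p(1))$ be the Kummer class of $\ell$, and let
$\zeta\in\Z_p(1)$ be its value on $\tau$. For $\fP\mid\ell$, write
$\pi(t_\fP)=w_\fP\otimes\zeta$ with $w_\fP\in W(-1)^\Gamma$. The classes
$\omega$ and $w_\fP\otimes(\ell)$ agree on the inertia group at $\fP$. Again by
Lemma \ref{local}, we have $\omega_\fP=w_\fP\otimes(\ell)$.

The representation $W(-1)$ is unipotent. Letting $y$ act on it by the nilpotent
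operator $-\log(\gamma)/\log c$, we make it an $R_m$-module for some $m$. Then
$g\in G_M$ acts on $W(-1)$ by $\exp(-y\log\kappa(g))$. Hence multiplication is a
$G_M$-equivariant pairing
$$
R_m\times W\longrightarrow W_0\otimes\Q_p(1),
$$
where $W_0$ is the vector space $W(-1)$ with trivial action. Lift $\psi$ to
$\tilde\psi\in H^1(M,R_m)$, and consider the local invariants of
$\tilde\psi\cup\omega$, which lie in $W_0$. They vanish outside $\ell p$, where
both classes are unramified. They vanish above $p$, where $\omega_v=0$. Since
$yw_\fP=0$, the invariant at $\fP$ is
$$
\mathrm{inv}_\fP(\psi\cup(\ell))\,w_\fP=\pm\psi(\fP)\,w_\fP,
$$
with a sign independent of $\fP$. Here we used that $\psi$ is unramified at
$\fP$ and that $\ell$ is a uniformizer there. The sum of the invariants is
zero, which is the required relation.

\vspace{2mm}

{\bf STEP 4.} We finish the proof. By STEP 3, we can choose an integer $a\ge0$
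such that the numbers $b_\fP:=p^a\psi(\fP)$ and $\lambda:=p^a\log c/\log\ell$
lie in $\Z_p$, and such that $\sum_\fP b_\fP t_\fP=0$ in $Y$. Projecting to
$T$, we get $\sum_\fP b_\fP=0$. Let $s_0$ be one of the sections $s_\fP$, and put
$$
z_\fP(g):=s_\fP(g)s_0(g)^{-1}\in X,\qquad z:=\sum_\fP b_\fP z_\fP.
$$
Then $z\colon\mathcal{G}\to X$ is a cocycle, and $z(\tau)$ has image zero in
$Y$. Thus $z(\tau)=(\tau-1)u$ for some $u\in X$. The cocycle
$g\mapsto z(g)-(g-1)u$ vanishes on the normal subgroup $T$, so its values lie
in $X^T$. In particular $z(\gamma)\in X^T+(\gamma-1)X$. By STEP 2, there is a
positive multiple $d$ of $|\Theta|$ such that
\begin{equation}\label{bounded}
(de)\,z(\gamma)\in(\gamma-1)X.
\end{equation}

The $p$-Hilbert class field of $L_k$ is contained in $\mathcal{H}$. Let
$r_k\colon\Gal(\mathcal{H}/L_k)\to A(L_k)$ be the resulting homomorphism. Its
restriction to $X$ is $\Theta$-equivariant and kills $(\gamma-1)X$. Let $\fP_k$
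be the prime of $L_k$ above $\fP$. The residue field of $\mathcal{H}$ above
$\fP$ is generated over that of $\fP_k$ by $\mu_{p^\infty}$. On these roots of
unity $s_\fP(\gamma)$ acts by $c$, and the Frobenius of $\fP_k$ acts by
$\ell^{f_\fP}$. Therefore
$$
r_k(s_\fP(\gamma))=\frac{\log c}{f_\fP\log\ell}\,[\fP_k].
$$
By total ramification, there is an ideal $\fa_k$ of $E(\ell^{1/p^k})$ whose
$p^k$-th power is the extension of $\fa$. The exponent of $\fP_k$ in
$\fa_k\cO_{L_k}$ is $\psi(\fP)/f_\fP$. Using $\sum_\fP b_\fP=0$, we obtain
$$
r_k(z(\gamma))=\lambda\,[\fa_k\cO_{L_k}].
$$
The operator $\sum_\nu\nu$ kills this class, because $e\psi=\psi$. Hence
\eqref{bounded} gives $d\lambda\,[\fa_k\cO_{L_k}]=0$. Taking norms, we find that
$$
[M:E]\,d\lambda\,[\fa_k]=0\quad\text{in }A(E(\ell^{1/p^k})).
$$
The non-zero $p$-adic integer $[M:E]\,d\lambda$ does not depend on $k$. For
large $k$ it divides $p^k$, and then $[\fa]=p^k[\fa_k]=0$.
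\end{proof}

\section{Capitulation by three radicals}

In this section we prove the results of the Introduction. Let $F$, $p$ and $q$
be as in Theorem \ref{MT:p}, and let $\tilde F$ be the Galois closure of $F/\Q$.

\subsection{The auxiliary fields}

Fix a generator $(\zeta_{p^m})_m$ of $\Z_p(1)$. For $b=p,q$, define
$k_b\colon G_\Q\to\Z_p$ by $g(b^{1/p^m})=\zeta_{p^m}^{k_b(g)}b^{1/p^m}$. We
obtain a homomorphism
$$
\varrho:=(k_p,k_q,\kappa)\colon G_\Q\longrightarrow P:=\Z_p^2\rtimes\Z_p^\times.
$$
For $i\ge1$, let $P_i$ be the open normal subgroup
$p^i\Z_p^2\rtimes(1+p^i\Z_p)$ of $P$.

\begin{lemma}\label{open}
There is an integer $s\ge1$ such that $\varrho(I\cap G_{\tilde F})\supset P_s$
for every inertia subgroup $I\subset G_\Q$ above $p$.
\end{lemma}

\begin{proof}
Since $\log q\neq0$, the Kummer classes of $p$ and $q$ are linearly independent
in $H^1(\Q_p,\Q_p(1))$. By Lemma \ref{local}, they remain so on
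$J=I\cap\ker\kappa$. Hence $\varrho(J)$ is open in $\Z_p^2$. As
$\kappa(I)=\Z_p^\times$, the group $\varrho(I)$ is open in $P$, and so is
$\varrho(I\cap G_{\tilde F})$. The same $s$ works for all conjugates of $I$,
because $P_s$ and $G_{\tilde F}$ are normal subgroups.
\end{proof}

We fix such an $s$. We also fix an element $g_0\in G_{\tilde F}$, lying in an
inertia subgroup above $p$, with $\varrho(g_0)=(0,0,1+p^s)$. Put
$$
B:=F(p^{1/p^{2s}},q^{1/p^{2s}}),
$$
and let $h_B^+$ be the narrow class number of $B$. Choose $j>2s$ such that
\begin{equation}\label{n}
n:=p^{j-2s}\ \text{ is divisible by the $p$-part of }\ p^s\,[P:P_{4s}]\,h_B^+.
\end{equation}
We shall use the fields
\begin{gather*}
E_1:=B(p^{1/p^j}),\qquad E_2:=B(q^{1/p^j}),\qquad E:=E_1E_2,\\
M_0:=\tilde FB(\mu_{p^j}),\qquad M:=\tilde FE(\mu_{p^j}).
\end{gather*}
Note that $g_0\in G_E$, and that $M_0$ and $M$ are Galois over $\Q$. Put
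$$
\Delta:=\Gal(M/\Q),\qquad\Sigma:=\Gal(M/\tilde F(\mu_{p^j})),\qquad
\Theta:=\Gal(M/M_0).
$$
The map $(k_p,k_q)$ identifies $\Sigma$ with a subgroup of $(\Z/p^j\Z)^2$, on
which $\Delta$ acts through $\kappa$.

\begin{lemma}\label{fields}
{\rm (1)} We have $\Theta=p^{2s}(\Z/p^j\Z)^2\subset p^s\Sigma$, and $M/M_0$
satisfies {\rm ({\bf H})}.

\noindent
{\rm (2)} We have $[E_1:B]=[E_2:B]=n$ and $[E:B]=n^2$. The group $\Theta$
permutes the $B$-embeddings of $E$ simply transitively.

\noindent
{\rm (3)} The extension $E_1/B$ is totally ramified above $p$ and unramified at
the other finite places. The extension
$E(\mu_{p^\infty})/E_1(\mu_{p^\infty})$ is totally ramified above $q$.
\end{lemma}

\begin{proof}
By definition $\Theta\subset p^{2s}(\Z/p^j\Z)^2$, and Lemma \ref{open} gives
$\Sigma\supset p^s(\Z/p^j\Z)^2$. Let $I$ be an inertia subgroup above $p$. The
elements $g\in I\cap G_{\tilde F}$ with
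$\varrho(g)\in p^{2s}\Z_p^2\times\{1\}$ fix $M_0(\mu_{p^\infty})$. By Lemma
\ref{open}, they multiply $p^{1/p^j}$ and $q^{1/p^j}$ by arbitrary $n$-th roots
of unity. This proves (1), (2) and the total ramification of $E_1/B$ above $p$.
A $p$-power root of $p$ introduces no ramification at other finite places.
Finally, $q$ is unramified in $F$, so its ramification indices in
$E_1(\mu_{p^\infty})$ and $E(\mu_{p^\infty})$ are $p^{2s}$ and $p^j$.
\end{proof}

\subsection{Ideal classes as quotients of two norms}

Define an endomorphism $\vartheta$ of $A(E)$ by
$$
\vartheta([\mathfrak{A}]):=[(\Nm_{E/E_1}\mathfrak{A})\cO_E]
-[(\Nm_{E/E_2}\mathfrak{A})\cO_E].
$$

\begin{proposition}\label{norms}
The image of $A(B)\to A(E)$ is contained in the image of $\vartheta$.
\end{proposition}

\begin{proof}
Let $\chi\colon A(E)\to\Q_p/\Z_p$ be a character with $\chi\circ\vartheta=0$.
We must show that $\chi$ kills the image of $A(B)$. Let $\chi_i$ be the
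composite of $A(E_i)\to A(E)$ and $\chi$, regarded as an unramified character
of $G_{E_i}$. Restriction of Galois characters corresponds to composition with
the norm. Hence
\begin{equation}\label{agree}
\chi_1=\chi_2\quad\text{on }G_E.
\end{equation}
Put $Q:=G_{B(\mu_{p^\infty})}$ and $Q_i:=Q\cap G_{E_i}$. These are normal
subgroups of $G_B$. By Lemma \ref{fields}, we have $Q/Q_i\simeq(\Z/n\Z)(1)$,
$Q=Q_1Q_2$ and $G_B=Q\,G_{E_1}$.

\vspace{2mm}

{\bf STEP 1.} We show that $\chi_1|_{Q_1}$ is invariant under conjugation by
$G_B$. It is invariant under $G_{E_1}$, so it is enough to consider
$h\in Q_2$. The map
$$
u\longmapsto\chi_1(huh^{-1})-\chi_1(u)
$$
is an unramified character of $Q_1$. It vanishes on $Q_1\cap Q_2$ by
\eqref{agree}, since $h\in G_{E_2}$. By Lemma \ref{fields} (3), the group
$Q_1/(Q_1\cap Q_2)$ is an inertia group above $q$. Hence this character is zero.

\vspace{2mm}

{\bf STEP 2.} We show that $p^s\chi_1$ extends to a character $\xi$ of $G_B$.
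Let $H$ be the kernel of $\chi_1|_{Q_1}$. By STEP 1, $H$ is normal in $G_B$ and
$Q_1/H$ is central in $G_B/H$. Since $Q/Q_1$ is cyclic, $Q/H$ is abelian. We
write it additively. The group $G_B$ acts on it through the abelian group
$G_B/Q$. The element $g_0$ acts on $Q/Q_1$ by $1+p^s$. So the endomorphism
$1+p^s-g_0$ is $G_B$-equivariant, maps $Q/H$ into $Q_1/H$, and equals $p^s$ on
$Q_1/H$. Composing it with $\chi_1$, we obtain a $G_B$-invariant character
$\xi_0$ of $Q$ which agrees with $p^s\chi_1$ on $Q_1=Q\cap G_{E_1}$. The formula
$$
\xi(hg):=\xi_0(h)+p^s\chi_1(g)\qquad(h\in Q,\ g\in G_{E_1})
$$
now defines the required character.

\vspace{2mm}

{\bf STEP 3.} We show that $n\chi_1=0$. By Lemma \ref{fields} (3), $\xi$ is
unramified at the finite places not dividing $p$. Let $I\subset G_B$ be an
inertia subgroup above $p$. Lemma \ref{open} gives $\varrho(I)\supset P_{2s}$.
The character $\xi$ vanishes on $I\cap G_{E_1}$. Hence $\xi|_I$ factors through
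$\varrho(I)$ and kills the subgroup $\{0\}\rtimes(1+p^{2s}\Z_p)$. It also kills
the commutator subgroup of $P_{2s}$, which is $p^{4s}\Z_p^2$. Therefore it
kills $P_{4s}$, and $[P:P_{4s}]\,\xi$ is unramified at all finite places. It
follows that $p^s[P:P_{4s}]h_B^+\chi_1=0$, and we apply \eqref{n}.

\vspace{2mm}

{\bf STEP 4.} Let $\mathfrak{b}$ be an ideal of $E_1$. Since $E_1$ and $E_2$
are linearly disjoint over $B$, we have
$$
\vartheta([\mathfrak{b}\cO_E])=n[\mathfrak{b}\cO_E]
-[(\Nm_{E_1/B}\mathfrak{b})\cO_E].
$$
By STEP 3, $\chi$ kills $[(\Nm_{E_1/B}\mathfrak{b})\cO_E]$. The norm
$A(E_1)\to A(B)$ is surjective, because $E_1/B$ is totally ramified above $p$.
Thus $\chi$ kills the image of $A(B)$.
\end{proof}

\subsection{The choice of the third radicand}

We next find primes $\ell$ for which the criterion applies to every ideal
in $e\Div_\ell(M)$. Since $\Theta$ is normal in $\Delta$, the idempotent $e$ is
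central in $\Q_p[\Delta]$.

\begin{proposition}\label{generic}
Let $g\in G_\Q$ satisfy $\kappa(g)\not\equiv1\bmod p^{s+1}$. Then every
neighborhood of $g$ contains a non-empty open set $U$ with the following
property: if $\ell\neq p$ is unramified in $M$ and some Frobenius element above
$\ell$ lies in $U$, then
$$
D_\ell(e\Psi(M))=e\Div_\ell(M).
$$
\end{proposition}

\begin{proof}
Let $C\subset\Delta$ be the cyclic group generated by the image of $g$, and put
$f:=|C|$. Let $\Phi$ be the dual of the representation $e\Psi(M)$.

We first show that $e\Q_p[\Delta/C]$ embeds into $\Phi$. Let $\rho$ be an
irreducible representation of $\Delta$ over $\overline{\Q}_p$ with
$\rho^\Theta=0$. Its multiplicity in $e\Q_p[\Delta/C]$ is $\dim\rho^C$. By
Proposition \ref{Psi} (2), its multiplicity in $\Phi$ is at least
$\dim\rho^-$. Decompose $\rho$ into the eigenspaces for the characters of the
abelian normal subgroup $\Sigma$. Each character which occurs is non-trivial on
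$\Theta\subset p^s\Sigma$, so its order is divisible by $p^{s+1}$. Neither
$\kappa(g)$ nor $-1$ is congruent to $1$ modulo $p^{s+1}$. Hence both $g$ and
complex conjugation permute these eigenspaces without fixing any of them.
Therefore
$$
\dim\rho^C\le\tfrac12\dim\rho=\dim\rho^-,
$$
and the embedding exists.

For $\phi\in\Phi^C$, define $\iota_\phi\colon\Q_p[\Delta/C]\to\Phi$ by
$\delta C\mapsto\delta\phi$. Every equivariant map has this form. Thus the set
$Z$ of those $\phi\in\Phi^C$ for which $\iota_\phi$ is injective on
$e\Q_p[\Delta/C]$ is a non-empty Zariski open set. In particular, it is open
and dense in the $p$-adic topology.

Let $\eta\colon G_M\to\Phi$ be the evaluation map, and define a continuous map
$$
\phi\colon G_Mg\longrightarrow\Phi^C,\qquad\phi(g'):=f^{-1}\eta(g'^f).
$$
For $h\in G_M$ we have
$\phi(hg)=\phi(g)+f^{-1}\sum_{\delta\in C}\delta\eta(h)$. The image under
$\eta$ of any open subgroup of $G_M$ is a lattice spanning $\Phi$. Hence the
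image under $\phi$ of any neighborhood of $g$ meets $Z$. We take for $U$ the
intersection of $\phi^{-1}(Z)$ with the interior of the given neighborhood.

Let $g'\in U$ be a Frobenius element at a place above a prime $\fP\mid\ell$ of
$M$. Identify $\Div_\ell(M)$ with $\Q_p[\Delta/C]$ by
$\delta\fP\mapsto\delta C$. For $\psi\in e\Psi(M)$ we have
$\langle\psi,\delta\phi(g')\rangle=\psi(\delta\fP)/f$. So the restriction of
$D_\ell$ to $e\Psi(M)$ is the transpose of $\iota_{\phi(g')}$. Since
$\phi(g')\in Z$, its image is $e\Div_\ell(M)$.
\end{proof}

\subsection{Proofs of Theorems \ref{MT} and \ref{MT:p}}

\begin{proof}[Proof of Theorem \ref{MT:p}]
By Proposition \ref{norms}, there is $w\in A(E)$ with
$\vartheta(w)=[\fa\cO_E]$. Choose $g\in G_E$ with image $w$. The element $g_0$
belongs to an inertia subgroup of $G_E$, so it has image zero in $A(E)$.
Replacing $g$ by $gg_0$ if necessary, we may assume that
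$\kappa(g)\not\equiv1\bmod p^{s+1}$.

Apply Proposition \ref{generic} to the neighborhood of $g$ consisting of the
elements of $G_E$ with image $w$. By Chebotarev's theorem, there is a set of
primes $\ell\neq p$ of positive density which are unramified in $M$ and have a
Frobenius element in $U$. Let $\ell$ be one of them. This Frobenius element
determines a prime $\mathfrak{A}$ of $E$ of degree one above $\ell$, with
$[\mathfrak{A}]=w$. Put $\fp_i:=(\Nm_{E/E_i}\mathfrak{A})\cO_E$. Then
$$
[\fp_1\fp_2^{-1}]=[\fa\cO_E]\quad\text{in }A(E).
$$
By Lemma \ref{fields} (2), we have
$$
\prod_{\nu\in\Theta}\nu(\fp_i\cO_M)=(\Nm_{E/B}\,\fp_i)\cO_M
=(\Nm_{E/B}\mathfrak{A})^n\cO_M\qquad(i=1,2).
$$
Hence $\fp_1\fp_2^{-1}\cO_M$ lies in $e\Div_\ell(M)=D_\ell(e\Psi(M))$. By Lemma
\ref{fields} (1) and Proposition \ref{criterion}, the class of
$\fp_1\fp_2^{-1}$ vanishes in $A(E(\ell^{1/p^k}))$ for large $k$, and so does
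the class of $\fa$. The latter has $p$-power order, so $\fa$ is principal in
$E(\ell^{1/p^k})$. For $k\ge j$, this field is contained in
$F(p^{1/p^k},q^{1/p^k},\ell^{1/p^k})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MT}]
For each $p\mid h$, apply Theorem \ref{MT:p} to the $p$-primary component of
the class of $\fa$. We obtain primes $b_{p,1},b_{p,2},b_{p,3}$ and an integer
$k$ such that $\fa$ is principal in the field generated over $F$ by all
$b_{p,i}^{1/p^k}$. Put $n:=h^k$ and $a_i:=\prod_{p\mid h}b_{p,i}^{n/p^k}$. Then
$a_i^{1/n}=\prod_{p\mid h}b_{p,i}^{1/p^k}$. By the Chinese remainder theorem,
each factor of this product is a rational multiple of a power of $a_i^{1/n}$.
The theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Bezout}]
(1) A non-zero finitely generated ideal of $\cO_L$ is extended from a number
field $F\subset L$, and the field given by Theorem \ref{MT} is contained in $L$.

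(2) It is enough to treat the case where $n=p$ is a prime. Let
$\alpha\in L^\times$, put $F:=\Q(\alpha)$, and choose $k$ with $p^k>[F:\Q]$.
Adjoin to $F$ the numbers $\ell^{1/p^k}$ for all primes $\ell$ lying below the
support of $(\alpha)$. In the resulting subfield of $L$, the ramification index
over $F$ of every prime in this support is divisible by $p$. Hence $(\alpha)$
is the $p$-th power of an ideal. By (1), this ideal has a generator $\beta$ in
$L$, and $\alpha\beta^{-p}$ is a unit.

(3) This follows from (2) and Kummer theory.
\end{proof}

\begin{remark}\label{rem:cyc}
We recall the standard argument showing that radicals cannot be replaced by
roots of unity in Theorem \ref{MT}. Let $F$ be an imaginary quadratic field,
and let $\fa$ be an ideal whose class has odd prime order $p$; for example,
$F=\Q(\sqrt{-23})$ and $p=3$. Then $\mu_p\not\subset F$. Write $\fa^p=(\beta)$,
and suppose that $\fa$ has a generator $\alpha\in\Q^{\ab}$. Then
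$u:=\alpha^p/\beta$ is a unit, so $u/\bar u$ is a root of unity. Hence
$\beta/\bar\beta$ is a $p$-th power in $\Q^{\ab}$. It is therefore a $p$-th
power in $F$, since otherwise the splitting field of $X^p-\beta/\bar\beta$ over
$F$ would be non-abelian. Thus $\fa\bar\fa^{-1}$ is principal. As $\fa\bar\fa$
is also principal, so is $\fa^2$, a contradiction.
\end{remark}

\begin{thebibliography}{NSW}

\bibitem[Bo]{Bo}
S.~Bosca,
{\it Principalization of ideals in abelian extensions of number fields},
Int. J. Number Theory {\bf 5} (2009), 527--539.

\bibitem[Br]{Br}
A.~Brumer,
{\it The class group of all cyclotomic integers},
J. Pure Appl. Algebra {\bf 20} (1981), 107--111.

\bibitem[Gra]{Gra}
G.~Gras,
{\it Principalisation d'id\'eaux par extensions absolument ab\'eliennes},
J. Number Theory {\bf 62} (1997), 403--421.

\bibitem[Gre]{Gre}
R.~Greenberg,
{\it On the Iwasawa invariants of totally real number fields},
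Amer. J. Math. {\bf 98} (1976), 263--284.

\bibitem[Ku]{Ku}
M.~Kurihara,
{\it On the ideal class groups of the maximal real subfields of number fields
with all roots of unity},
J. Eur. Math. Soc. {\bf 1} (1999), 35--49.

\bibitem[La]{La}
M.~Lazard,
{\it Groupes analytiques $p$-adiques},
Publ. Math. Inst. Hautes \'Etudes Sci. {\bf 26} (1965).

\bibitem[MO]{MO}
T.~Murotani and Y.~Ozeki,
{\it Some Kummer extensions over maximal cyclotomic fields, a finiteness
theorem of Ribet and TKND-AVKF fields},
arXiv preprint (2025).

\bibitem[NSW]{NSW}
J.~Neukirch, A.~Schmidt and K.~Wingberg,
{\it Cohomology of number fields}, 2nd ed.,
Grundlehren Math. Wiss. {\bf 323}, Springer, 2008.

\bibitem[Sh]{Sh}
R.~Sharifi,
{\it Massey products and ideal class groups},
J. Reine Angew. Math. {\bf 603} (2007), 1--33.

\bibitem[So]{So}
C.~Soul\'e,
{\it $K$-th\'eorie des anneaux d'entiers de corps de nombres et cohomologie \'etale},
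Invent. Math. {\bf 55} (1979), 251--295.

\bibitem[Wa]{Wa}
L.~Washington,
{\it Introduction to cyclotomic fields}, 2nd ed.,
Grad. Texts in Math. {\bf 83}, Springer, 1997.

\bibitem[We]{We}
C.~Weibel,
{\it The $K$-book: an introduction to algebraic $K$-theory},
Grad. Stud. Math. {\bf 145}, Amer. Math. Soc., 2013.

\end{thebibliography}

\end{document}
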